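\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bu}{\mathbf{u}}

\title{A Short Proof of the Storage-Bandwidth Tradeoff\\ for Centralized Multi-Node Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zorgui and Wang determined the tradeoff between storage and repair bandwidth for systems in which $e$ failed nodes are functionally repaired together at a central node. Their proof expresses the minimum cut as a minimum over the compositions of $k$, the number of nodes read by a data collector, and solves this integer program by exchange arguments and a comparison of piecewise linear curves. We give a short proof of the full result that avoids the integer program. A counting argument bounds every cut from below by a function of one variable, the number of nodes that are cut at their storage edge. This function is piecewise affine, and its minimum can be read off. We also give a short entropy proof that the minimum bandwidth point of the tradeoff is not achievable under exact repair for $1<e<k$. Zorgui and Wang proved this for linear codes and left the nonlinear case open.
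\end{abstract}

\section{Introduction}
A distributed storage system protects a file of size $\M$ by spreading it over $n$ nodes of size $\alpha$, any $k$ of which determine the file. A failed node is rebuilt from $d$ helpers, each of which sends $\beta$ symbols. Repair is \emph{exact} if the lost content is restored, and \emph{functional} if the new content only has to keep the system working. Dimakis et al.\ \cite{dimakis} showed that functional repair of single failures is possible precisely when
\[
\M\le\sum_{i=0}^{k-1}\min(\alpha,(d-i)\beta).
\]

In centralized multi-node repair, one download from $d$ helpers serves to rebuild $e$ nodes. A data collector may now take any number of nodes between $1$ and $e$ from each repair round, so the single sum above is replaced by one sum for each composition of $k$ into parts of size at most $e$. The main theorem of Zorgui and Wang \cite[Theorems 1--3]{zw} identifies the worst composition and the resulting tradeoff. When $e\nmid k$, the worst composition depends on the ratio $\alpha/\beta$. Our aim is to prove this theorem with as little work as possible.

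\subsection{Related work}
The upper bound on $\M$ given by each composition was also obtained by Rawat, Koyluoglu and Vishwanath \cite{rawat} and by Zhang et al.\ \cite{zhang}. The latter paper uses an area comparison to single out the composition that has its short part first. This is the right answer except when $e\nmid k$ and $\alpha/\beta$ is large.

The proof of the complete result in \cite{zw} has three stages. A round-by-round cut analysis produces the minimum over compositions. Two exchange lemmas, proved by concavity and applied repeatedly, leave $\lfloor k/e\rfloor+1$ candidates. An appendix then compares these candidates by following their slopes from breakpoint to breakpoint. The same authors later wrote the tradeoff as a list of linear inequalities \cite{zwregion}, and gave another derivation of the functional repair bound on the way to an outer bound for linear exact repair \cite{zwouter}.

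Hu, Sung and Chan \cite{hu} studied the equivalent model of broadcast repair. Their cut analysis separates the rounds that contribute storage edges from those that contribute repair edges, as ours does. It leads to a minimization over a vector of $k+1$ integers and a set of rounds, which is their starting point for an explicit formula. They also showed that the capacity is unchanged when the number of repairs is unbounded. Mital et al.\ \cite{mital} considered partial failures, with separate theorems for $e\mid k$ and $e\nmid k$.

Under exact repair, the minimum bandwidth point is achievable for $e=1$ \cite{rashmi}. For $1<e<k$, it is shown in \cite[Theorems 10 and 11]{zw} that no linear code achieves it, by two subspace arguments that depend on whether $e$ divides $k$.

\subsection{Contributions of the paper}
\begin{itemize}
\item We prove the functional tradeoff of \cite{zw} for all parameters (Theorems \ref{thm:main} and \ref{thm:curve}). The new step is Lemma \ref{lem:cut}, which retains a single number from a cut. After it, the minimization takes a few lines (Lemma \ref{lem:min}), and no exchange argument or comparison of curves is needed. The only outside result used is the multicast theorem of network coding, on which \cite{zw} also relies. Ordering the vertices of a cut in time is an idea from \cite{dimakis}, and the failure pattern in Lemma \ref{lem:scenario} is the standard one \cite{dimakis,rawat,zw}.
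\item We prove that no exact repair code, linear or not, achieves the minimum bandwidth point for $1<e<k$ (Theorem \ref{thm:mbmr}). This answers a question in the conclusion of \cite{zw}, and to our knowledge it is new. The proof starts from the equality case of the cut-set bound, as in \cite{shah,zw}.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:functional} contains the model and the entire proof of the tradeoff. Section \ref{sec:exact} treats exact repair, and Section \ref{sec:conclusion} concludes.

\textbf{Notation.} We write $[m]=\{1,\dots,m\}$ for index sets, and also use brackets for the entries of a vector. Throughout, $k=\eta e+r$ with $0\le r<e$, and $q=\lceil k/e\rceil$. The total repair bandwidth is $\gamma=d\beta$.

\section{Functional storage-bandwidth tradeoff}\label{sec:functional}

\subsection{System model}
Fix positive integers $n,k,d,e$ with $k\le d\le n-e$. A file of $\M>0$ symbols is encoded into $n$ nodes of $\alpha$ symbols each. In a \emph{repair round}, any $e$ nodes fail and any $d$ survivors are chosen as helpers. Each helper sends $\beta$ symbols to a central node, which computes from them the contents of the $e$ replacements. A \emph{history} is a sequence of such choices of failed nodes and helpers. The coding operations may depend on the history so far, but not on later rounds.

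As in \cite{zw}, the number of rounds is bounded by an arbitrary constant $T$. A functional repair code must allow the file to be decoded from any $k$ current nodes after any history of at most $T$ rounds.

Symbols belong to a finite field, which may be taken large. Non-integer sizes are understood through scaling, that is, through codes with sizes $(\lfloor N\M\rfloor,\lceil N\alpha\rceil,\lceil N\beta\rceil)$ for all large $N$. The capacity found below is continuous, nondecreasing and homogeneous of degree one in $(\alpha,\beta)$, so it suffices to discuss the existence of codes for integer sizes.

\subsection{Information flow graphs}
We place all histories in one finite acyclic graph $G_T$. Start with a source and $n$ \emph{storage vertices}, each joined to the source by an edge of capacity $\alpha$. Then take the nonempty histories of at most $T$ rounds in order of length. For the last round of each, add
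\begin{itemize}
\item a \emph{repair vertex}, with an incoming edge of capacity $\beta$ from each of the $d$ storage vertices that represent the helpers at that point of the history;
\item $e$ storage vertices representing the replacements, each with an incoming edge of capacity $\alpha$ from the repair vertex.
\end{itemize}
Finally, for each history, including the empty one, and each set of $k$ nodes current after it, add a \emph{collector} with edges of infinite capacity from the corresponding storage vertices.

A storage vertex has exactly one incoming edge, whose tail we call its \emph{parent}. A repair vertex has $e$ children. By construction, a functional repair code is the same thing as a network code on $G_T$ that delivers the file to all collectors.

\subsection{Network coding analysis}
A \emph{cut} is a partition $(U,\bar U)$ of the vertices with the source in $U$ and some collector in $\bar U$. Its capacity is the total capacity of the edges from $U$ to $\bar U$. We use the multicast theorem \cite{acly,lyc}: \emph{in a finite acyclic network with one source and integer or infinite capacities, a file of $\M$ symbols can be delivered to all collectors only if every cut has capacity at least $\M$; if this condition holds, a linear code delivers it over every sufficiently large finite field.}

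Following \cite{zw}, a \emph{scenario} is a vector $\bu=[u_1,\dots,u_m]$ of integers with $1\le u_i\le e$ and $\sum_i u_i=k$. Its value is
\[
f(\bu)=\sum_{i=1}^{m}\min\Big(u_i\alpha,\ \Big(d-\sum_{j<i}u_j\Big)\beta\Big).
\]
Our proof is built on the following function of a real variable $x\in[0,k]$, in which $t$ runs over integers:
\begin{equation}\label{eq:F}
F(x)=x\alpha+\sum_{t\ge0:\ x+te<k}(d-x-te)\beta .
\end{equation}
It is the cost of paying for $x$ nodes by their storage, and for the rest, $e$ at a time, by their repair traffic.

\begin{theorem}[{cf.\ \cite[Theorems 1 and 2]{zw}}]\label{thm:main}
Let $T\ge q$. A functional repair code exists if and only if $\M\le C$, where
\begin{equation}\label{eq:C}
C=\min\{F(0),\,F(r),\,F(r+e),\,F(r+2e),\,\dots,\,F(k)\}.
\end{equation}
Moreover, $C=\min_{\bu}f(\bu)=f(\bu^*)$, where
\[
\bu^*=\begin{cases}
[k], & k\le e,\\
[e,\dots,e], & k>e,\ r=0,\\
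[r,e,\dots,e], & k>e,\ r>0,\ \alpha\le\alpha_c,\\
[e,\dots,e,r], & k>e,\ r>0,\ \alpha>\alpha_c,
\end{cases}
\qquad\text{with }\ \alpha_c=\frac{d+\eta r-\eta e}{r}\,\beta\ \text{ for } r>0 .
\]
\end{theorem}

We first bound all cuts from below, and then exhibit the cuts that will meet the bound.

\begin{lemma}\label{lem:cut}
Every cut of $G_T$ has capacity at least $F(x)$ for some $x\in\{0,1,\dots,k\}$.
\end{lemma}
\begin{IEEEproof}
We may assume that the capacity is finite, so that $\bar U$ contains at least $k$ storage vertices. Let $K$ consist of the first $k$ of them in the order of construction. Let $x$ be the number of vertices of $K$ whose parent is in $U$. Their incoming edges contribute $x\alpha$.

The parents of the other $k-x$ vertices of $K$ are repair vertices in $\bar U$. List them as $v_0,v_1,\dots$ in the order of construction. Each has only $e$ children, so $v_t$ exists whenever $x+te<k$.

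A helper of $v_t$ that lies in $\bar U$ precedes a child of $v_t$ in $K$, and hence belongs to $K$. It is therefore one of the $x$ vertices counted above, or a child of one of $v_0,\dots,v_{t-1}$. So at most $x+te$ helpers of $v_t$ lie in $\bar U$, and the edges into $v_t$ contribute at least $(d-x-te)\beta$. Summing over the $t$ with $x+te<k$ gives \eqref{eq:F}.
\end{IEEEproof}

\begin{lemma}\label{lem:scenario}
If a scenario $\bu$ has at most $T$ entries, then $G_T$ has a cut of capacity $f(\bu)$.
\end{lemma}
\begin{IEEEproof}
Partition the nodes $[k]$ into sets $K_i$ of sizes $u_i$. In round $i$, let $K_i$ fail together with $e-u_i$ of the nodes $d+1,\dots,d+e$, and let the other $d$ nodes of $[d+e]$ help. These helpers include the repaired sets $K_j$, $j<i$. Put in $\bar U$ the collector that reads $[k]$ after the last round, together with its $k$ storage vertices. Round $i$ then contributes $u_i\alpha$ if its repair vertex is put in $U$, and $(d-\sum_{j<i}u_j)\beta$ if it is put in $\bar U$. Make the cheaper choice for each $i$, and put all remaining vertices in $U$.
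\end{IEEEproof}

\subsection{Solving the minimum cut problem}
\begin{lemma}\label{lem:min}
We have $F(x)\ge C$ for all $x\in[0,k]$.
\end{lemma}
\begin{IEEEproof}
Let $a<b$ be consecutive points of $\{0,r,r+e,\dots,k\}$. On $[a,b)$ the range of summation in \eqref{eq:F} is constant, so $F$ is affine. At $b$ the last summand, which has reached the value $(d-k)\beta\ge0$, drops out, so $F(b^-)\ge F(b)$. Hence $F\ge\min(F(a),F(b))\ge C$ on $[a,b]$.
\end{IEEEproof}

To see which term of \eqref{eq:C} is smallest, subtract directly in \eqref{eq:F}:
\begin{align}
F(y+e)-F(y)&=e\alpha-(d-y)\beta && (0\le y\le k-e), \label{eq:step}\\
F(r)-F(0)&=r(\alpha-\alpha_c) && (r>0). \label{eq:first}
\end{align}
For $r>0$ we also have
\begin{equation}\label{eq:ac}
e\alpha_c-(d-r)\beta=\frac{(e-r)(d-\eta e)+r^2}{r}\,\beta\ge0 .
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:cut} and \ref{lem:min}, every cut has capacity at least $C$, whatever the number of rounds. Lemma \ref{lem:scenario}, applied to $G_k$, gives $f(\bu)\ge C$ for every scenario. It remains to show that $f(\bu^*)\le C$. Indeed, $\bu^*$ has $q\le T$ entries, so the minimum cut of $G_T$ is then $C$, and the multicast theorem completes the proof.

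Let $\bu'=[r,e,\dots,e]$ and $\bu''=[e,\dots,e,r]$, with the entry $r$ omitted if $r=0$. In $f(\bu')$, take the storage term of the minimum for the first $r+ie$ nodes and the bandwidth term for the rest. In $f(\bu'')$, take the bandwidth term throughout. This gives
\[
f(\bu')\le F(r+ie)\quad(0\le i\le\eta),\qquad f(\bu'')\le F(0).
\]
If $k\le e$ or $r=0$, then $\bu'=\bu''=\bu^*$ and we are done. Otherwise, if $\alpha\le\alpha_c$, then $F(r)\le F(0)$ by \eqref{eq:first}, so $f(\bu')\le C$. If $\alpha>\alpha_c$, then \eqref{eq:step}--\eqref{eq:ac} give $F(0)\le F(r)\le F(r+e)\le\dots\le F(k)$, so $f(\bu'')\le C$.
\end{IEEEproof}

\begin{example}
For $k=8$, $d=10$ and $e=3$ there are $81$ scenarios. The four values $F(0),F(2),F(5),F(8)$ give
\[
C=\min\{21\beta,\ 2\alpha+13\beta,\ 5\alpha+5\beta,\ 8\alpha\}.
\]
The first two are equal at $\alpha_c=4\beta$, where the worst scenario changes from $[2,3,3]$ to $[3,3,2]$.
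\end{example}

\subsection{Explicit expression of the tradeoff}
The condition $\M\le C$ is a list of linear inequalities in $(\alpha,\gamma)$, so the tradeoff curve is found by intersecting consecutive lines. For $0\le i\le\eta$ put $y_i=r+ie$ and
\[
g_r(i)=\frac{(k-y_i)(2d-k-y_i+e)}{2ed},\qquad
f_r(i)=\frac{2ed\,\M}{2dk-k^2-y_i^2+e(k-y_i)} .
\]
These are the functions of the same names in \cite{zw}. Put also $\gamma_{\min}=d\M\big/\big(qd-e\binom q2\big)$.

\begin{theorem}[{cf.\ \cite[Theorem 3]{zw}}]\label{thm:curve}
Let $T\ge q$. A functional repair code exists if and only if $\gamma\ge\gamma_{\min}$ and $\alpha\ge\alpha^*(\gamma)$. If $k\le e$, then $\gamma_{\min}=\M$ and $\alpha^*=\M/k$. If $k>e$, then
\[
\alpha^*(\gamma)=\begin{cases}
\M/k, & \gamma\ge f_r(\eta-1),\\[2pt]
(\M-\gamma g_r(i))/(r+ie), & f_r(i-1)\le\gamma\le f_r(i),\quad 1\le i\le\eta-1,\\[2pt]
(\M-\gamma g_r(0))/r, & \gamma_{\min}\le\gamma\le f_r(0),\quad r>0.
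\end{cases}
\]
For $r=0$ we have $\gamma_{\min}=f_0(0)$.
\end{theorem}
\begin{IEEEproof}
Summing the progression in \eqref{eq:F} gives $F(0)=\M\gamma/\gamma_{\min}$ and $F(y_i)=y_i\alpha+\gamma g_r(i)$. By Theorem \ref{thm:main}, the feasible region is the convex set on which all these quantities are at least $\M$. For $k\le e$ the conditions are just $\gamma\ge\M$ and $k\alpha\ge\M$.

Let $k>e$ and $0\le i<\eta$. By \eqref{eq:step}, the lines $F(y_i)=\M$ and $F(y_{i+1})=\M$ meet at a point $Q_i$ with $e\alpha=(d-y_i)\beta$. Substitution gives $\gamma=f_r(i)$, which increases with $i$. At $Q_i$, \eqref{eq:step} shows that $F(y_i)$ is the least of the values $F(y_j)$, and \eqref{eq:first} and \eqref{eq:ac} show that $F(y_0)\le F(0)$. So $Q_i$ is feasible. If $r>0$, the lines $F(0)=\M$ and $F(r)=\M$ meet at a point $Q_{-1}$ with $\gamma=\gamma_{\min}$ and $\alpha=\alpha_c$, which is feasible by \eqref{eq:step} and \eqref{eq:ac}. If $r=0$, then $Q_0$ lies on $F(0)=\M$, so $f_0(0)=\gamma_{\min}$.

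Each segment $Q_{i-1}Q_i$ is thus feasible and lies on the constraint line $F(y_i)=\M$, so it is part of the boundary. The same holds for the ray from $Q_{\eta-1}$ along $k\alpha=\M$ with $\gamma$ increasing. These are the stated pieces.
\end{IEEEproof}

For $k>e$, the corner $Q_{\eta-1}$ is the minimum storage point, with $\alpha=\M/k$ and $\gamma=ed\M/(k(d-k+e))$. The corner with $\gamma=\gamma_{\min}$ is the \emph{minimum bandwidth multi-node repair} (MBMR) point. Put $p=k-(q-1)e$, so that $p=r$ if $r>0$ and $p=e$ otherwise. The MBMR point is then given in both cases by
\begin{equation}\label{eq:mbmr}
F(0)=F(p)=\M,\qquad\text{which implies}\qquad p\alpha=\big(d-(q-1)(e-p)\big)\beta .
\end{equation}

\section{Non-existence of exact MBMR codes}\label{sec:exact}
\begin{theorem}\label{thm:mbmr}
For $1<e<k$, no exact repair code, linear or nonlinear, operates at the MBMR point.
\end{theorem}

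Suppose that such a code exists. Take the file to be uniformly distributed, measure entropy in symbols, and use only the nodes in $[d+e]$. Let $W_A$ be the content of a set $A$ of nodes. For a set $E$ of $e$ failed nodes and a helper $j\notin E$, let $S_j^E$ be the repair message, which is a function of $W_j$. Note that $q\ge2$ and $p+e\le k$. Since $d\ge k=p+(q-1)e$, equation \eqref{eq:mbmr} gives $\alpha\ge q\beta$.

If $A$ and $B$ are disjoint, $|A|\le d$ and $|B|\le e$, then $B$ can be repaired with $A$ among the helpers. Hence
\[
H(W_B\mid W_A)\le\min(|B|\alpha,(d-|A|)\beta).
\]
Expand the entropy $\M$ of any $k$ nodes by the chain rule, once in blocks of sizes $e,\dots,e,p$ and once in blocks of sizes $p,e,\dots,e$. Use the storage term for the first block of the second expansion and the bandwidth term for every other block. The resulting bounds are $\M\le F(0)$ and $\M\le F(p)$, and by \eqref{eq:mbmr} every step must be tight. Thus, for disjoint sets $E$ and $P$ of sizes $e$ and $p$,
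\begin{equation}\label{eq:tight}
H(W_E)=d\beta,\qquad H(W_P)=p\alpha,\qquad I(W_P;W_E)=d\beta-(d-p)\beta=p\beta .
\end{equation}
The $d$ messages $S_j^E$ determine $W_E$ and have total entropy at most $d\beta$. So they are independent, each has entropy $\beta$, and each is a function of $W_E$. Also, any $p$ nodes are independent, and each has entropy $\alpha$.

\begin{lemma}\label{lem:flat}
If $j\notin A$ and $p\le|A|\le p+e-1$, then $I(W_j;W_A)=\beta$.
\end{lemma}
\begin{IEEEproof}
By monotonicity, it suffices to prove the upper bound for the largest size and the lower bound for the smallest.

Let $A=E\cup B$ with $|E|=e$ and $|B|=p-1$. The messages from $B$ to $E$ are functions of both $W_B$ and $W_E$, so $I(W_B;W_E)\ge(p-1)\beta$. As $W_j$ is independent of $W_B$, \eqref{eq:tight} gives
\[
I(W_j;W_A)=I(W_j;W_E\mid W_B)=I(W_{B\cup\{j\}};W_E)-I(W_B;W_E)\le\beta .
\]

Now let $|A|=p$. If $p=e$, then $S_j^A$ is a function of both $W_j$ and $W_A$, so $I(W_j;W_A)\ge\beta$. If $p<e$, extend $A\cup\{j\}$ to a set of $e$ nodes, one node at a time. By the upper bound, each added node increases the entropy by at least $\alpha-\beta$. Therefore
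\[
H(W_j\mid W_A)+(e-p-1)(\alpha-\beta)\le d\beta-p\alpha=(e-p)(q-1)\beta\le(e-p)(\alpha-\beta).
\]
This gives $H(W_j\mid W_A)\le\alpha-\beta$, as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:mbmr}]
Fix a message $Z=S_j^E$, and say that a set $A$ \emph{knows} $Z$ if $Z$ is a function of $W_A$. Suppose that $j\notin A$, $|A|\le p+e-1$, and $A$ knows $Z$. Then every $p$-subset $P$ of $A$ knows $Z$, because Lemma \ref{lem:flat} gives
\[
H(Z\mid W_P)\le I(W_j;W_A\mid W_P)=I(W_j;W_A)-I(W_j;W_P)=0 .
\]
Taking $A=E$, we find one $p$-set avoiding $j$ that knows $Z$. Since $e\ge2$, we may also take $|A|=p+1$. So we can add any node other than $j$ to such a $p$-set, remove any node, and still know $Z$. It follows that every $p$-set avoiding $j$ knows $Z$, and those containing $j$ know it trivially.

A single $p$-set therefore knows all the repair messages, hence all the nodes, hence the file. Thus $\M\le p\alpha\le d\beta$. But $\M=F(0)\ge d\beta+(d-e)\beta>d\beta$, a contradiction.
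\end{IEEEproof}

\begin{remark}
For $e=1$ the value $|A|=p+1$ is outside the range of Lemma \ref{lem:flat}, and the argument stops. This agrees with the existence of exact minimum bandwidth codes for single failures \cite{rashmi}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
The functional tradeoff for centralized repair follows from one count on a cut and from the piecewise affine shape of the function $F$. The change of the worst scenario when $e\nmid k$ is the change of sign of $F(r)-F(0)$. At the minimum bandwidth point, the equalities $F(0)=F(p)=\M$ rule out all exact repair codes for $1<e<k$. Our argument does not determine the least storage at which exact repair attains its own minimum bandwidth.

\end{document}
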